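\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[a4paper,total={6.5in,9in}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title[The energy identity for $(n+\alpha)$-harmonic maps]{The exact energy identity for $(n+\alpha)$-harmonic maps with a free boundary in a closed manifold}
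\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the limiting energy, as $\alpha\to0$, of $(n+\alpha)$-harmonic maps from an $n$-manifold with a free boundary in an arbitrary closed manifold. A bubble of scale $\lambda$ is counted with the weight $\lim\lambda^{-n\alpha/(n-1)}$, and the necks converge to geodesics whose lengths we compute. For spheres and all equivariantly embedded homogeneous spaces we prove an optimal pointwise gradient bound, the weights equal one, and there are no necks. In every dimension $n\ge2$, local minimizers in a fixed homotopy class show that the equivariance of the embedding cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

In dimension $n$, the $n$-energy of a map does not change under dilations of the domain, so a bounded sequence of critical points may concentrate at isolated points. Following Sacks--Uhlenbeck \cite{SU}, one restores compactness by raising the exponent slightly. One then has to account for the energy and for the image of the maps when the exponent returns to $n$.

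Let $n\ge2$ and let $(\Sigma^n,g)$ be a smooth compact connected manifold. Let $\M$ be either $\R^d$ or a closed submanifold of $\R^d$, and let $\N$ be a closed submanifold of $\M$. Here closed means smooth, compact and without boundary. We allow $\p\Sigma=\emptyset$ when $\M$ is compact. For $p\in[n,n+1]$ we set
\[
E_p(u)=\int_\Sigma|du|_g^p\,d\vol_g,\qquad \I_p=\{u\in W^{1,p}(\Sigma;\M):\ u\in\N\text{ on }\p\Sigma\}.
\]

\begin{definition}\label{def:sol}
A map $u\in\I_p$ is $p$-harmonic, with a free boundary in $\N$, if it is continuous and
\begin{equation}\label{eq:weak}
\int_\Sigma|du|_g^{p-2}\langle du,d\Phi\rangle_g\,d\vol_g=0
\end{equation}
for all $\Phi\in W^{1,p}\cap L^\infty(\Sigma;\R^d)$ with $\Phi\in T_u\M$ in $\Sigma$ and $\Phi\in T_u\N$ on $\p\Sigma$.
\end{definition}

Continuity is automatic if $p>n$. In the model case $(\M,\N)=(\R^d,\s^{d-1})$ it is also automatic for $p=n$, by \cite{MRS}. On non-compact domains we use the same definition with compactly supported $\Phi$.

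\begin{definition}
A bubble is a bounded non-constant $n$-harmonic map of finite $n$-energy, defined either on $\R^n$, or on $\overline{\R^n_+}$ with a free boundary in $\N$.
\end{definition}

Consider $p_k$-harmonic maps $u_k$, where $p_k=n+\alpha_k$ and $\alpha_k\to0$. In the model case, and assuming that $E_{p_k}(u_k)$ is bounded, Martino--Mazowiecka--Rodiac \cite[Theorem 1.3]{MMR} proved that a subsequence splits into a limit $u$ and bubbles $\omega_i$ of scales $\lambda_k^i$, with
\begin{equation}\label{eq:old}
\lim_{k\to\infty}E_{p_k}(u_k)=E_n(u)+\sum_{i=1}^\ell\lambda_*^iE_n(\omega_i),\qquad\lambda_*^i=\liminf_{k\to\infty}(\lambda_k^i)^{-\alpha_k}.
\end{equation}
They asked whether $\lambda_*^i=1$ and whether the necks converge to geodesics, with or without boundary. They also expected \eqref{eq:old} to extend to homogeneous Riemannian manifolds $\N$. In the sequel \cite{MMR2}, which again concerns the sphere, they use a Pohozaev identity to obtain the true energy identity needed for a min-max construction.

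For $n=2$ and the Sacks--Uhlenbeck functional these questions have been studied extensively. Li--Wang \cite{LW10} found a weighted energy identity and geodesic necks for general targets, and Jost--Liu--Zhu \cite{JLZ} treated free boundaries. The true identity and the no-neck property hold for spheres \cite{LZ,LZZ} and, on closed surfaces, for homogeneous targets \cite{BR}. The true identity fails in an example of Li--Wang \cite{LW15}, in which the homotopy class varies with $k$. Pointwise estimates in two-dimensional necks can be found in \cite{Yin1,Yin2,DRS}.

For $n\ge3$ and $\p\Sigma=\emptyset$, energy identities and the no-neck property at the exponent $p=n$ are studied in \cite{MW,WW,CH}. An $\e$-regularity theorem for general targets, uniform as $p\to n$, is proved in \cite{MMS}. Di Matteo--Lamm \cite{DL} obtain an energy identity for a double-phase approximation of $E_n$ under an entropy condition, for local minimizers, for homogeneous targets, or for $n=3$. They conjecture that the entropy condition is superfluous for homogeneous targets.

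Our first result holds for every pair $(\M,\N)$, and it only requires a bound on the $n$-energy. We write $\psi_a$ for normal coordinates centred at an interior point $a$, and for Fermi coordinates centred at $a$ if $a\in\p\Sigma$; see the notation below.

\begin{theorem}\label{th:main}
Let $\alpha_k\in[0,1]$ tend to $0$, let $p_k=n+\alpha_k$, and let $u_k\in\I_{p_k}$ be $p_k$-harmonic maps with $\sup_kE_n(u_k)<\infty$. After passing to a subsequence, there are an $n$-harmonic map $u\in\I_n$, bubbles $\omega_1,\dots,\omega_\ell$, points $a_k^i\in\Sigma$ and scales $\lambda_k^i\to0$ with the following properties.
\begin{enumerate}[label=\alph*)]
\item We have $u_k\to u$ and $u_k\circ\psi_{a_k^i}(\lambda_k^i\,\cdot)\to\omega_i$ in $\C^1_\loc$ outside finite sets. For $i\ne j$,
\begin{equation}\label{eq:sep}
\frac{\lambda_k^i}{\lambda_k^j}+\frac{\lambda_k^j}{\lambda_k^i}+\frac{d_g(a_k^i,a_k^j)}{\lambda_k^i+\lambda_k^j}\longrightarrow\infty .
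\end{equation}
\item The limits $\lambda_*^i=\lim_k(\lambda_k^i)^{-\alpha_k}$ are finite, and
\begin{equation}\label{eq:main}
\lim_{k\to\infty}E_{p_k}(u_k)=E_n(u)+\sum_{i=1}^\ell(\lambda_*^i)^{\frac n{n-1}}E_n(\omega_i).
\end{equation}
\item Let $\omega_k^i$ be given in the chart $\psi_{a_k^i}$ by $\zeta(x)\big(\omega_i(x/\lambda_k^i)-\omega_i(\infty)\big)$, where $\zeta$ is a fixed cut-off function equal to $1$ near $0$. Set $w_k=u_k-u-\sum_i\omega_k^i$. Then
\begin{align*}
\|w_k\|_{W^{1,p_k}}\to0&\iff\alpha_k\log\lambda_k^i\to0\text{ for all }i,\\
\|w_k\|_{L^\infty}\to0&\iff\alpha_k^{1/n}\log\lambda_k^i\to0\text{ for all }i.
\end{align*}
\item The necks centred on $\p\Sigma$ converge to geodesics of $\N$, and the interior necks converge to geodesics of $\M$, in the sense of Proposition~\ref{pr:neck}. Their lengths are given by \eqref{eq:length}, where $W$ is the sum of $(\lambda_*^i)^{n/(n-1)}E_n(\omega_i)$ over the bubbles enclosed by the neck.
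\end{enumerate}
\end{theorem}

For $n=2$ the exponent in \eqref{eq:main} agrees with the one in \cite{LW10}.

We call the pair $(\M,\N)$ \emph{homogeneous} if two conditions hold. First, every tangent vector of $\M$ is a value of a Killing field of $\M$. Second, every tangent vector of $\N$ is a value of a Killing field of $\M$ that is tangent to $\N$ along $\N$. Examples are $(\R^d,\s^{d-1})$ and, more generally, $(\R^d,\N)$ with $\N$ an orbit of a compact subgroup of $O(d)$. Every compact homogeneous Riemannian manifold is isometric to such an orbit \cite{Moore}. Taking $\p\Sigma=\emptyset$ and $\N=\M$ covers maps from a closed manifold into a compact homogeneous space.

\begin{theorem}\label{th:hom}
In Theorem~\ref{th:main}, assume that $(\M,\N)$ is homogeneous. Then, with $C$ independent of $k$,
\begin{equation}\label{eq:pointwise}
|du_k(x)|_g\le C\Big(1+\sum_{i=1}^\ell\frac{\lambda_k^i}{(\lambda_k^i)^2+d_g(x,a_k^i)^2}\Big)\qquad\text{for all }x\in\Sigma,
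\end{equation}
and
\begin{equation}\label{eq:rate}
\alpha_k^{\ell+1}\le C\lambda_k^i\qquad\text{for all }i.
\end{equation}
The exponent $\ell+1$ can be replaced by $\ell$ if $\M=\R^d$ or $\p\Sigma=\emptyset$. In particular $\lambda_*^i=1$ for all $i$, and
\[
\lim_{k\to\infty}E_{p_k}(u_k)=E_n(u)+\sum_{i=1}^\ell E_n(\omega_i),\qquad\|w_k\|_{W^{1,p_k}}+\|w_k\|_{L^\infty}\longrightarrow0.
\]
\end{theorem}

Theorem~\ref{th:hom} applies to every sequence considered in \cite{MMR}. For the sphere, its main additions to the energy identities of \cite{MMR,MMR2} are the uniform convergence and the bounds \eqref{eq:pointwise} and \eqref{eq:rate}. The bound \eqref{eq:pointwise} is optimal: for concentrating M\"obius maps of the unit ball, $|du_k|$ is comparable to $\lambda_k/(\lambda_k^2+|x-a_k|^2)$. When $\p\Sigma=\emptyset$, the theorem proves the analogue for $E_p$ of the conjecture in \cite{DL}.

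It remains to decide whether the weights in \eqref{eq:main} can differ from one. They can, even when $\N$ is intrinsically homogeneous.

\begin{theorem}\label{th:example}
Let $n\ge2$, $\Sigma=\overline{\B^n}$, $\M=\R^d$, and let $\alpha_k>0$ tend to $0$. There are closed submanifolds $\N$ of each of the following two kinds:
\begin{enumerate}[label=\roman*)]
\item $d=n+2$, and $\N$ is arbitrarily $\C^\infty$-close to $\s^{n-1}\times\s^1\subset\R^n\times\R^2$;
\item $d$ is large, and $\N$ is isometric to the product of a round $(n-1)$-sphere and a circle,
\end{enumerate}
for which the following holds. For large $k$ there are local minimizers $u_k$ of $E_{p_k}$ in $\I_{p_k}$, of bounded energy and in one homotopy class, such that $\lambda_*^i>1$ for some $i$ in Theorem~\ref{th:main}. Hence both the true energy identity and \eqref{eq:old} fail.
\end{theorem}

Let us describe the proofs and the plan of the article. Section~\ref{sec:reg} contains $\C^{1,\beta}$ estimates that are linear in the oscillation of the map. They come from reflection and freezing of coefficients, as in \cite{Scheven,Martino,MMR}.

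Linearity allows us, in Section~\ref{sec:necks}, to magnify a neck and obtain an unconstrained $n$-harmonic map on a cylinder. A Liouville theorem shows that this map is affine if it grows slowly. This replaces the differential inequalities and three-circle arguments used on surfaces, for instance in \cite{QT}. The Pohozaev identity then determines the slope, as in \cite{LW10}, and yields a differential equation for the energy. In the homogeneous case the slope must vanish by the conservation laws of H\'elein \cite{Helein}, which also underlie \cite{LZ,BR}.

Section~\ref{sec:bubbles} deals with removable singularities. In Section~\ref{sec:tree} we build a bubble tree (compare \cite{Parker} and the pointwise selection of bubbles in \cite{DHR}) and prove Theorem~\ref{th:main}. Theorems~\ref{th:hom} and~\ref{th:example} are proved in Sections~\ref{sec:hom} and~\ref{sec:example}. No result of \cite{MMR,MMR2} is used.

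\subsection*{Open problems}
\begin{enumerate}
\item For $p=n$ and general targets we have assumed continuity. Can this assumption be removed? This question contains the regularity problem for weakly $n$-harmonic maps, which we do not address.
\item What is the best exponent in \eqref{eq:rate}?
\end{enumerate}

\subsection*{Notation}
The letter $H$ stands for $\R^n$ (the \emph{interior case}) or $\overline{\R^n_+}$ (the \emph{boundary case}), and accordingly $\T$ stands for $\M$ or $\N$. We set $B_r=B(0,r)$, $D_r=B_r\cap H$ and $S=\s^{n-1}\cap H$.

Fix a small $r_0\in(0,1)$. For $a\in\Sigma$, the chart $\psi_a$ is defined on $D_{r_0}$, with $H=\overline{\R^n_+}$ exactly when $a\in\p\Sigma$. For interior points we use an extension of $\Sigma$ to a closed manifold. In these charts $g=g_{\rm eucl}+O(|x|)$ and $\nabla g=O(1)$ uniformly in $a$, and $g_{in}=\delta_{in}$ in the boundary case. We put $D(a,r)=\psi_a(D_r)$, and $E_p(u;U)$ is the energy on $U$.

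All $p$-harmonic maps below take values in a fixed compact set. If $\M=\R^d$ this is the maximum principle: $u$ is the unique minimizer with its boundary values, and projecting onto a ball that contains $\N$ does not increase the energy. Solutions of $\Delta_pw=\Div(|\nabla w|^{p-2}\nabla w)=0$ with values in a Euclidean space are called \emph{unconstrained}. Constants are independent of $p\in[n,n+1]$ and of $k$, and $k$ is always large.

\section{Uniform estimates and compactness}\label{sec:reg}

We rely on Uhlenbeck's theorem \cite{Uhl}; see \cite[Section 2]{Martino} for this form and for the dependence on $p$. There are $C$ and $\beta_0\in(0,1)$ such that, for $p\in[n,n+1]$, every unconstrained $p$-harmonic map $w\colon B_\rho\to\R^d$ is $\C^1$ and satisfies
\begin{equation}\label{eq:uhl}
\sup_{B_{\rho/2}}|\nabla w|+\rho^{\beta_0}[\nabla w]_{\C^{0,\beta_0}(B_{\rho/2})}\le C\Big(\fint_{B_\rho}|\nabla w|^p\Big)^{1/p}.
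\end{equation}
By linear changes of variables, the same holds for constant metrics on the domain and the target.

We record a consequence. For $v\in W^{1,p}(B_\rho)$ put $\Psi(r)=(\fint_{B_r}|\nabla v|^p)^{1/p}$. Suppose that $\|\nabla(v-w)\|_{L^p(B_\rho)}\le\epsilon\|\nabla v\|_{L^p(B_\rho)}$ with $\epsilon\le C$. Since $n\le p$, the matrix $\xi=\nabla w(0)$ satisfies
\begin{equation}\label{eq:approx}
|\xi|\le C\Psi(\rho),\qquad\Big(\fint_{B_{\tau\rho}}|\nabla v-\xi|^p\Big)^{1/p}\le C\Big(\tau^{\beta_0}+\frac\epsilon\tau\Big)\Psi(\rho)\quad\text{for }0<\tau\le\tfrac12 .
\end{equation}

In this section, a metric on a ball or half-ball of radius $s$ is assumed to satisfy $|g-g_{\rm eucl}|+s|\nabla g|\le\eta_0$, and $g_{in}=\delta_{in}$ in the boundary case. This holds in the charts $\psi_a$ once $r_0$ is small.

\begin{proposition}\label{pr:reg}
There are $\eta_0,\beta,C>0$ such that every $p$-harmonic map $u$ on $D_1$ with $\osc_{D_1}u\le\eta_0$ satisfies $\|\nabla u\|_{\C^{0,\beta}(D_{1/2})}\le C\osc_{D_1}u$.
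\end{proposition}

\begin{proof}
\underline{Step 1: Reflection.} Write $u=Y(v)$, where $Y$ is a chart of $\M$ centred at $u(0)$ in which the metric $h$ of $\M$ is Euclidean at $0$. In the boundary case we take Fermi coordinates $(y',y'')$ along $\N=\{y''=0\}$. Then $h(y',0)$ is invariant under $\varsigma(y',y'')=(y',-y'')$. Testing \eqref{eq:weak} with $dY(v)\phi$ gives
\begin{equation}\label{eq:chart}
\int\A(x,\nabla v)\cdot\nabla\phi=\int\mathcal R\cdot\phi,\qquad|\mathcal R|\le C|\nabla v|^p,
\end{equation}
for bounded compactly supported $\phi\in W^{1,p}$ with $\phi''=0$ on $\p H$. Here
\[
\A(x,\xi)=\tfrac1p\sqrt{\det g(x)}\ \p_\xi\big(g^{ij}(x)h_{ab}(v(x))\xi_i^a\xi_j^b\big)^{p/2}.
\]

In the boundary case let $\sigma(x)=(x_1,\dots,x_{n-1},-x_n)$. Extend $v$, $\mathcal R$ and $\A$ to $B_1$ by
\[
v(\sigma x)=\varsigma v(x),\qquad\mathcal R(\sigma x)=\varsigma\mathcal R(x),\qquad\A(\sigma x,\xi)=\varsigma\A(x,\varsigma\xi\sigma)\sigma .
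\]
Both $v$ and $\A$ are continuous across $\p H$. For any test map $\phi$ on $B_1$, the map $\phi+\varsigma\phi\circ\sigma$ is admissible on $D_1$. Hence \eqref{eq:chart} holds on $B_1$ with no condition on $\phi''$.

\underline{Step 2: Comparison.} Let $m=\osc_{B_1}v$, so that $m\le C\osc_{D_1}u$. Test \eqref{eq:chart} with $\chi^pv$, where $\chi$ is a cut-off function. For small $\eta_0$ the right-hand side is absorbed, and $\|\nabla v\|_{L^p(B_{7/8})}\le Cm$.

Let $B=B(x_0,\rho)$ with $|x_0|\le3/4$ and $\rho\le1/8$. Let $w$ solve $\Div\A(x_0,\nabla w)=0$ in $B$ with $w=v$ on $\p B$. Minimality and the maximum principle give $\|\nabla w\|_{L^p(B)}\le C\|\nabla v\|_{L^p(B)}$ and $|v-w|\le C\osc_Bv$. On $B$ we also have
\[
|\A(x,\xi)-\A(x_0,\xi)|\le C(\eta_0\rho+\osc_Bv)|\xi|^{p-1}.
\]
Test both equations with $v-w$. The monotonicity of $\A(x_0,\cdot)$ yields
\begin{equation}\label{eq:comp}
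\int_B|\nabla(v-w)|^p\le C(\eta_0\rho+\osc_Bv)\int_B|\nabla v|^p.
\end{equation}

\underline{Step 3: Iteration.} Put $b=1/(2n+2)$ and $\vartheta=b\beta_0/4$, and centre the averages $\Psi$ at $x_0$. By \eqref{eq:approx} and \eqref{eq:comp},
\[
\Psi(\tau\rho)\le C(1+\eta_0^{1/p}/\tau)\Psi(\rho).
\]
Choosing first $\tau$ and then $\eta_0$ small, we make the factor at most $\tau^{-\vartheta}$. Thus $\Psi(\rho)\le Cm\rho^{-\vartheta}$.

Morrey's lemma now gives $\osc_Bv\le C\rho^{1/2}$ for $|x_0|\le5/8$ and small $\rho$. So \eqref{eq:approx} holds with $\epsilon=C\rho^b$. With $\tau=\rho^{b/2}/2$, it shows that the mean oscillation of $\nabla v$ on $B(x_0,\rho^{1+b/2}/2)$ is at most $Cm\rho^\vartheta$. Campanato's criterion finishes the proof.
\end{proof}

In particular, $p$-harmonic maps are $\C^1$ up to the boundary.

\begin{lemma}\label{lem:eps}
There is $\e_0>0$ such that the following holds for every $x_0\in H$ and every $p$-harmonic map $u$ on $B(x_0,s)\cap H$.
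\begin{enumerate}[label=\roman*)]
\item If $|\nabla u|\le m\le\Lambda/s$, then $s^\beta[\nabla u]_{\C^{0,\beta}(B(x_0,s/2)\cap H)}\le C(\Lambda)m$.
\item If $\|\nabla u\|_{L^n}\le\e_0$, then $s|\nabla u|\le C\|\nabla u\|_{L^n}$ on $B(x_0,s/2)\cap H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For i), cover $B(x_0,s/2)\cap H$ by balls and half-balls of radii comparable to $\eta_0s/(1+\Lambda)$, and apply Proposition~\ref{pr:reg} on each.

For ii), let $x_1$ maximize $(3s/4-|x-x_0|)|\nabla u(x)|$. We may assume that the maximum is positive, and we write it as $2s_1m$ with $m=|\nabla u(x_1)|$. Then $|\nabla u|\le2m$ on $B(x_1,s_1)\cap H$. By i), applied with the radius $s_2=\min(s_1,1/m)$, we have $|\nabla u|\ge m/2$ on $B(x_1,cs_2)\cap H$. Hence $\|\nabla u\|_{L^n}\ge c'\min(s_1m,1)$, and it suffices to take $\e_0<c'$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $U\subset H$ be connected and relatively open, and let $x_0\in U$, with $x_0\in\p H$ in the boundary case. Let $p_k\to n$, and let $u_k$ be $p_k$-harmonic on sets exhausting $U$, for metrics $g_k\to g_\infty$ in $\C^1_\loc$.
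\begin{enumerate}[label=\roman*)]
\item If $\nabla u_k$ is locally bounded, a subsequence converges in $\C^1_\loc(U)$ to an $n$-harmonic map.
\item Assume that $g_\infty=g_{\rm eucl}$ and that $\nabla u_k/m_k$ is locally bounded, where $0<m_k\to0$. Along a subsequence, $u_k(x_0)\to y$ and $(u_k-u_k(x_0))/m_k\to v$ in $\C^1_\loc(U)$, where $v\colon U\to T_y\M$ is an unconstrained $n$-harmonic map. In the boundary case, so is its extension by $v(\sigma x)=\varsigma v(x)$, where $\varsigma$ is the reflection of $T_y\M$ across $T_y\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compactness follows from Lemma~\ref{lem:eps}~i), and $\C^1$ convergence allows us to pass to the limit in the equation, written in charts of $\M$. For ii), use charts centred at $u_k(x_0)$ and divide the reflected system \eqref{eq:chart} by $m_k^{p_k-1}$. The coefficients converge to those of $\Delta_n$, and the right-hand side is locally $O(m_k)$.
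\end{proof}

\section{Analysis of the necks}\label{sec:necks}

In this section the metric is either Euclidean or that of a chart $\psi_a$. We use cylindrical coordinates $x=e^t\theta$, with $\theta\in S$ and $e^t<r_0$. For a $p$-harmonic map $u$, where $p=n+\alpha$, we set
\[
Du=(\p_tu,\nabla_\theta u),\qquad f(t)=\max_{\theta\in S}|Du(t,\theta)|,\qquad\E(t)=E_p(u;D_{e^t}).
\]
Thus $|Du|=|x||\nabla u|$ and
\begin{equation}\label{eq:Eprime}
\E'(t)=(1+O(e^t))\,e^{-\alpha t}\int_S|Du|^p\,d\theta .
\end{equation}

We begin with the Pohozaev identity and the flux identity. The first is proved in \cite{MMR2} for the sphere. As $u$ need not be $\C^2$, we include an argument that covers all targets.

\begin{lemma}\label{lem:poh}
Let $u$ be $p$-harmonic near $\overline{D_{e^t}}$. Then
\begin{equation}\label{eq:poh}
\alpha\E(t)=e^{-\alpha t}\Big[\int_S\big(p|Du|^{p-2}|\p_tu|^2-|Du|^p\big)d\theta+O(e^tf^p)\Big]+O\Big(\int_{D_{e^t}}|x||\nabla u|^p\Big).
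\end{equation}
Let $X$ be a smooth vector field on $\M$ that is tangent to $\T$ along $\T$, and put
\[
J_X(t)=\int_{D_{e^t}}|du|_g^{p-2}\langle du,d(X(u))\rangle_g\,d\vol_g .
\]
Then
\begin{equation}\label{eq:flux}
\begin{aligned}
J_X(t)&=e^{-\alpha t}\Big[\int_S|Du|^{p-2}\p_tu\cdot X(u)\,d\theta+O(e^tf^{p-1})\Big],\\
J_X'(t)&=e^{-\alpha t}\Big[\int_S|Du|^{p-2}Du\cdot dX(u)Du\,d\theta+O(e^tf^p)\Big].
\end{aligned}
\end{equation}
If $X$ is a Killing field, then $J_X\equiv0$.
\end{lemma}

\begin{proof}
Let $V$ be a smooth compactly supported vector field tangent to $\p H$, let $\phi_s$ be its flow, and put $u_s=u\circ\phi_s$. Choose an auxiliary metric on $\M$ for which $\N$ is totally geodesic, and let $\exp$ be its exponential map. Then $\Phi_s=\exp_u^{-1}(u_s)$ is admissible in \eqref{eq:weak}.

The smooth map $(y,z)\mapsto z-y-\exp_y^{-1}z$ vanishes to second order on the diagonal. Since $u_s-u=O(s)$ and $du_s-du=o(1)$ uniformly, we get $d(u_s-u-\Phi_s)=o(s)$ uniformly. By convexity and \eqref{eq:weak},
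\[
E_p(u_s)-E_p(u)\ge p\int|du|_g^{p-2}\langle du,d(u_s-u)\rangle_g\,d\vol_g=o(s)
\]
for both signs of $s$. A change of variables shows that $E_p(u_s)$ is differentiable in $s$. Its derivative at $0$ therefore vanishes:
\[
\int\big\langle|du|_g^p\,g-p|du|_g^{p-2}du\otimes du,\nabla^gV\big\rangle_g\,d\vol_g=0 .
\]
Take $V=\chi(|x|)x$ and let $\chi$ tend to the indicator function of $[0,e^t]$. Since $\nabla^gx=\mathrm{Id}+O(|x|)$, we obtain \eqref{eq:poh}.

The first line of \eqref{eq:flux} follows in the same way from \eqref{eq:weak} with $\Phi=\chi(|x|)X(u)$. The second follows by differentiating the definition of $J_X$. For a Killing field, the integrand in that definition vanishes.
\end{proof}

The next lemma is the Liouville theorem on the cylinder.

\begin{lemma}\label{lem:liouville}
There is $\delta\in(0,\frac1{n+1}]$ with the following property. If $v$ is an unconstrained $n$-harmonic map on $\R^n\setminus\{0\}$ and $|Dv|=O(e^{\delta|t|})$, then $v=\mathbf a+t\mathbf b$ for constant vectors $\mathbf a,\mathbf b$.
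\end{lemma}

\begin{proof}
By conformal invariance, $v$ is $n$-harmonic on $\R\times\s^{n-1}$. So $\fint_{\s^{n-1}}|Dv|^{n-2}\p_tv\,d\theta$ does not depend on $t$, and we write it as $|\mathbf b|^{n-2}\mathbf b$. Put
\[
w=v-t\mathbf b,\qquad Z=|Dv|^{n-2}Dv-|\mathbf b|^{n-2}\mathbf b\,dt .
\]
The field $Z$ is divergence free, and its $t$-component $Z_t$ has zero mean on each sphere. Moreover, with constants independent of $\mathbf b$,
\[
Z\cdot Dw\ge c\big(|\mathbf b|^{n-2}|Dw|^2+|Dw|^n\big),\qquad|Z|\le C\big(|\mathbf b|^{n-2}|Dw|+|Dw|^{n-1}\big).
\]
Let $\bar w(t)$ be the spherical mean of $w$, and let $G(T)=\int_{\{|t|<T\}}Z\cdot Dw$. Integration by parts and the Poincar\'e inequalities in $L^2(\s^{n-1})$ and $L^n(\s^{n-1})$ give
\[
G(T)=\Big[\int_{\s^{n-1}}Z_t\cdot(w-\bar w)\,d\theta\Big]_{t=-T}^{t=T}\le C_0G'(T),
\]
with $C_0$ independent of $v$. So either $G\equiv0$, or $G$ grows at least like $e^{T/C_0}$. Since $G(T)=O(e^{n\delta T})$, it suffices to take $n\delta<1/C_0$.
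\end{proof}

\begin{definition}
Let $p_k=n+\alpha_k\to n$, and let $I_k=[T_k^-,T_k^+]$ be intervals with $|I_k|\to\infty$ and $T_k^+<\log r_0$. Let $u_k$ be $p_k$-harmonic near $\overline{D_{\exp T_k^+}}$, with associated functions $f_k$ and $\E_k$. Put $d_k(t)=\dist(t,\p I_k)$. We call $(u_k,I_k)$ a neck if
\begin{enumerate}[label=\upshape(N\arabic*)]
\item $f_k\le C$ on $I_k$, and $f_k(t_k)\to0$ whenever $t_k\in I_k$ and $d_k(t_k)\to\infty$;
\item $\E_k(T_k^+)\le C$ and $\alpha_k|T_k^-|\le C$;
\item $E_n(u_k;D_{\exp T_k^-})\ge c>0$.
\end{enumerate}
\end{definition}

On a neck, $\E_k$ and $e^{-\alpha_kt}$ lie between two positive constants. We will also use that $\alpha_k^{1/p_k}=(1+o(1))\alpha_k^{1/n}$.

\begin{lemma}\label{lem:linear}
Assume \textup{(N1)}. Let $t_k\in I_k$ satisfy $f_k(t_k)>0$. Suppose that $f_k(t)\le Cf_k(t_k)e^{\delta|t-t_k|}$ on subintervals of $I_k$ that are centred at $t_k$ and whose lengths tend to infinity. Then, along a subsequence and uniformly on $S$,
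\[
u_k(t_k,\cdot)\to y\in\T,\qquad\frac{Du_k(t_k,\cdot)}{f_k(t_k)}\to\mathbf b\,dt,\qquad\text{where }\mathbf b\in T_y\T\text{ and }|\mathbf b|=1.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:compact}~ii) to $u_k(e^{t_k}\cdot)$ on $H\setminus\{0\}$, with $m_k=f_k(t_k)\to0$. By Lemma~\ref{lem:liouville}, the limit is $\mathbf a+t\mathbf b$. The normalization gives $|\mathbf b|=1$. In the boundary case, the symmetry gives $\varsigma\mathbf b=\mathbf b$.
\end{proof}

\begin{proposition}\label{pr:decay}
Assume \textup{(N1)} and \textup{(N2)}. There are $L,C>0$ such that the function $F_k(t)=\max\{f_k(s):s\in I_k,\ |s-t|\le L\}$ satisfies, for $t_1\le t\le t_2$ in $I_k$,
\begin{equation}\label{eq:decay}
F_k(t)\le Ce^{-\delta(t-t_1)}F_k(t_1)+Ce^{-\delta(t_2-t)}F_k(t_2)+C(\alpha_k^{1/n}+e^{\delta t}).
\end{equation}
If $(\M,\N)$ is homogeneous, the term $C(\alpha_k^{1/n}+e^{\delta t})$ can be omitted.
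\end{proposition}

\begin{proof}
Call $s\in I_k$ an $L$-peak if $d_k(s)\ge L$, $f_k(s)>0$, and $f_k(s')\le f_k(s)e^{\delta|s'-s|}$ for $|s'-s|\le L$. We claim that, for $L$ large, every $L$-peak satisfies
\[
f_k(s)\le L(\alpha_k^{1/n}+e^{\delta s}),
\]
and that in the homogeneous case there is no $L$-peak at all.

Otherwise, along a subsequence, there are $L_k$-peaks $s_k$ that violate the claim, with $L_k\to\infty$. Lemma~\ref{lem:linear} applies at $s_k$. By \eqref{eq:poh} and (N2),
\[
\big((n-1)|S|+o(1)\big)f_k(s_k)^{p_k}\le C(\alpha_k+e^{s_k}).
\]
Since $\delta\le1/p_k$, this is a contradiction in the general case. In the homogeneous case, choose a Killing field $X$ tangent to $\T$ with $X(y)=\mathbf b$. Then \eqref{eq:flux} gives the contradiction
\[
0=e^{\alpha_ks_k}f_k(s_k)^{1-p_k}J_X(s_k)\longrightarrow|S| .
\]

Now let $s$ maximize $f_k(s)e^{-\delta|t-s|}$ over $[t_1,t_2]$. Then $f_k(t)\le f_k(s)e^{-\delta|t-s|}$, and $f_k(s')\le f_k(s)e^{\delta|s'-s|}$ for all $s'\in[t_1,t_2]$. So either $f_k(s)=0$, or $s$ is within $L$ of $t_1$ or $t_2$, or $s$ is an $L$-peak. As $e^{\delta s-\delta|t-s|}\le e^{\delta t}$, in each case $f_k(t)$ is bounded by the right-hand side of \eqref{eq:decay}. Replacing $f_k(t)$ by $F_k(t)$ only changes $C$.
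\end{proof}

We can now describe a neck completely.

\begin{proposition}\label{pr:neck}
Let $(u_k,I_k)$ be a neck, and let $L_k\to\infty$ satisfy $L_k\le|I_k|/4$ and $\alpha_k^{1/n}L_k\to0$. Put $I_k'=\{t\in I_k:d_k(t)\ge L_k\}$, and define $\gamma_k\colon I_k'\to\T$ by $\gamma_k(t)=u_k(t,e_1)$. Then $u_k(t,\theta)-\gamma_k(t)\to0$ uniformly on $I_k'\times S$. Along a subsequence, there is $W>0$ such that:
\begin{enumerate}[label=\roman*)]
\item $e^{-\alpha_kt/(n-1)}\E_k(t)\to W$ uniformly on $I_k'$;
\item the length of $\gamma_k$ is
\begin{equation}\label{eq:length}
(1+o(1))\Big(\frac{\alpha_kW}{(n-1)|S|}\Big)^{1/n}\int_{I_k}e^{\frac{\alpha_kt}{n-1}}\,dt+o(1);
\end{equation}
\item every sequence of subarcs of $\gamma_k$ of a fixed length, parametrized by arc length, has a subsequence converging uniformly to a unit speed geodesic of $\T$.
\end{enumerate}
\end{proposition}

\begin{proof}
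The first assertion follows from (N1). Since $t\le-d_k(t)$, Proposition~\ref{pr:decay} gives
\begin{equation}\label{eq:upper}
f_k(t)\le C\big(e^{-\delta d_k(t)}+\alpha_k^{1/n}\big)\qquad\text{on }I_k .
\end{equation}
Let $I_k''=\{t\in I_k':d_k(t)\ge2\delta^{-1}\log(1/\alpha_k)\}$. This interval may be empty, and it is so if $\alpha_k=0$. We have $\alpha_k^{1/n}|I_k\setminus I_k''|\to0$, and hence $\int_{I_k'\setminus I_k''}f_k\to0$. Thus $I_k'\setminus I_k''$ carries neither length nor energy in the limit, and $I_k\setminus I_k''$ contributes $o(1)$ to \eqref{eq:length}. It remains to study $I_k''$.

Let $t\in I_k''$. Then $e^t\le\alpha_k^2$, so the last term of \eqref{eq:poh} is $O(\alpha_k^2)$. As $\E_k\ge c$, that identity gives $f_k(t)\ge c\alpha_k^{1/n}$. On the other hand, \eqref{eq:upper} gives $f_k\le C\alpha_k^{1/n}$ within distance $\delta^{-1}\log(1/\alpha_k)$ of $t$. So Lemma~\ref{lem:linear} applies to every sequence $t_k\in I_k''$. Therefore, uniformly on $I_k''\times S$,
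\begin{equation}\label{eq:radial}
Du_k=\gamma_k'\,dt+o(f_k),\qquad|\gamma_k'|=(1+o(1))f_k .
\end{equation}
Inserting this in \eqref{eq:poh} and \eqref{eq:Eprime}, we find
\[
\alpha_k\E_k=(n-1+o(1))\,|S|\,e^{-\alpha_kt}f_k^{p_k}=(n-1+o(1))\,\E_k'\qquad\text{on }I_k''.
\]
Since $\alpha_k|I_k|\le C$, integrating $\E_k'/\E_k$ proves i). The first equality then yields
\begin{equation}\label{eq:speed}
f_k(t)=(1+o(1))\Big(\frac{\alpha_kW}{(n-1)|S|}\Big)^{1/n}e^{\frac{\alpha_kt}{n-1}}\qquad\text{on }I_k'',
\end{equation}
which proves ii).

For iii) we may assume that the arcs lie over $I_k''$. Such an arc, starting at $t_k$, lies over an interval of length $O(\alpha_k^{-1/n})$. On this interval $e^{-\alpha_kt}$ is constant up to a factor $1+o(1)$, and by \eqref{eq:speed} so is $f_k$. Let a dot denote the derivative with respect to arc length, and put
\[
j_k=\frac{J_X}{|S|\,e^{-\alpha_kt_k}f_k(t_k)^{p_k-1}}.
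\]
By \eqref{eq:flux} and \eqref{eq:radial}, uniformly on the arc,
\[
j_k=\dot\gamma_k\cdot X(\gamma_k)+o(1),\qquad\dot{\jmath}_k=\dot\gamma_k\cdot dX(\gamma_k)\dot\gamma_k+o(1).
\]
Given $\mathbf e\in\R^d$, choose $X$ equal along $\T$ to the projection of $\mathbf e$ onto $T\T$. With $\mathrm{II}$ the second fundamental form of $\T\subset\R^d$, the two relations become
\[
j_k=\dot\gamma_k\cdot\mathbf e+o(1),\qquad\dot{\jmath}_k=\mathrm{II}(\dot\gamma_k,\dot\gamma_k)\cdot\mathbf e+o(1).
\]
The functions $j_k$ are bounded and equi-Lipschitz. So a subsequence of the arcs converges in $\C^1$ to a unit speed solution of $\ddot\gamma=\mathrm{II}(\dot\gamma,\dot\gamma)$, which is a geodesic of $\T$.
\end{proof}

\section{Removable singularities and energy gap}\label{sec:bubbles}

The decay estimate also removes isolated singularities. In the interior case the result is due to Duzaar--Fuchs \cite{DF}.

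\begin{proposition}\label{pr:remov}
A bounded $n$-harmonic map on $D_R\setminus\{0\}$ with finite $n$-energy extends to an $n$-harmonic map on $D_R$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:eps}~ii), $f(t)\to0$ as $t\to-\infty$. Apply the proof of \eqref{eq:poh} on $D_{e^t}\setminus D_{e^s}$. The inner boundary term is $O(f(s)^n)$, so letting $s\to-\infty$ shows that \eqref{eq:poh} holds with $\alpha=0$.

The proof of \eqref{eq:decay} for a general pair uses the equation near the origin only through \eqref{eq:poh}. It therefore applies to the constant sequence $u$ on $I_k=[-k,T]$, with $T$ fixed. Letting $k\to\infty$ gives $f(t)\le Ce^{\delta t}$, so $u$ extends continuously to $0$. Finally, \eqref{eq:weak} holds across $0$ because a point has zero $n$-capacity.
\end{proof}

\begin{lemma}\label{lem:bubble}
Every bubble $\omega$ has a limit $\omega(\infty)$ and satisfies $|\nabla\omega|\le C_\omega(1+|x|^2)^{-1}$ and $E_n(\omega)\ge\e_0^n$. Every unconstrained $n$-harmonic map on $\R^n$ with finite $n$-energy is constant.
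\end{lemma}

\begin{proof}
The map $\omega(x/|x|^2)$ is $\C^1$ near $0$, by Propositions~\ref{pr:remov} and~\ref{pr:reg}. This gives the limit and the gradient bound. The other two assertions follow by letting the radius tend to infinity in Lemma~\ref{lem:eps}~ii) and in \eqref{eq:uhl}.
\end{proof}

\section{The bubble tree: proof of Theorem~\ref{th:main}}\label{sec:tree}

We pass to subsequences without further notice. In particular, all ratios of scales and distances below are assumed to converge in $[0,\infty]$.

\subsection{Step 1: Extraction of the bubbles}
A \emph{frame} is a sequence $(a_k,\lambda_k)$ with $\lambda_k\to0$ such that either $a_k\in\p\Sigma$ for all $k$, or $\dist(a_k,\p\Sigma)/\lambda_k\to\infty$. Two sequences of points and scales are \emph{separated} if they satisfy \eqref{eq:sep}, and \emph{equivalent} if the quantity in \eqref{eq:sep} is bounded. Every such sequence with $\lambda_k\to0$ is equivalent to a frame. The rescaled charts of two equivalent frames differ in the limit by a similarity.

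A frame \emph{carries a bubble} if $u_k\circ\psi_{a_k}(\lambda_k\cdot)$ converges in $\C^1_\loc$, outside a finite set, to a non-constant map. The limit is then a bubble, by Proposition~\ref{pr:remov}.

Consider finitely many pairwise separated frames that carry bubbles. In each limit domain, remove the finite exceptional set and the limit positions of the smaller frames. Compact subsets of what remains have disjoint images in $\Sigma$ for large $k$. By Lemma~\ref{lem:bubble}, there are thus at most $\e_0^{-n}\sup_kE_n(u_k)$ such frames. We choose a subsequence and a family $(a_k^i,\lambda_k^i)_{1\le i\le\ell}$ for which $\ell$ is maximal among all subsequences.

\begin{claim}\label{cl:rough}
Let $\rho_k(x)=\min\big\{1,\min_i(\lambda_k^i+d_g(x,a_k^i))\big\}$. Then $\rho_k|du_k|_g\le C$ on $\Sigma$.
\end{claim}

\begin{proof}
Otherwise let $x_k$ maximize $\rho_k|du_k|_g$, and put $s_k=1/|du_k(x_k)|_g$, so that $s_k=o(\rho_k(x_k))$. Since $\rho_k$ is $1$-Lipschitz, $|du_k|_g\le2/s_k$ within distance $\rho_k(x_k)/2$ of $x_k$. By Lemma~\ref{lem:compact}, a frame equivalent to $(x_k,s_k)$ carries a bubble. It is separated from the $\ell$ chosen frames because $s_k=o(\rho_k(x_k))$. This contradicts maximality.
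\end{proof}

It follows that $u_k\to u$ in $\C^1_\loc$ outside the points $\lim_ka_k^i$, and $u$ is $n$-harmonic on $\Sigma$ by Proposition~\ref{pr:remov}.

Similarly, in any frame $(c_k,r_k)$ the rescaled maps converge in $\C^1_\loc(H\setminus Z)$. Here $Z$ is the set of limits of $\psi_{c_k}^{-1}(a_k^i)/r_k$, over the indices $i$ with $\lambda_k^i=o(r_k)$ and $d_g(a_k^i,c_k)=O(r_k)$. By maximality, the limit is non-constant exactly when the frame is equivalent to one of the chosen frames.

\subsection{Step 2: Construction of the tree}
Each vertex $\nu$ will have a scale $r_k^\nu$, a limit map $\omega^\nu$ and a finite set $Z^\nu$. For the root $o$, these are $1$, $u$ and the set of the points $\lim_ka_k^i$. Every other vertex is a frame $(c_k^\nu,r_k^\nu)$, with the limit map and the set $Z$ described above.

Each $z\in Z^\nu$ defines a child $\kappa$ of $\nu$, as follows. Let $J^\kappa$ be the set of indices that give rise to $z$, and pick $i_0\in J^\kappa$. If $z$ is an interior point, let $c_k^\kappa=a_k^{i_0}$. If $z$ is a boundary point, let $c_k^\kappa$ be the point of $\p\Sigma$ nearest to $a_k^{i_0}$. Put
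\[
r_k^\kappa=\max_{i\in J^\kappa}\big(\lambda_k^i+d_g(a_k^i,c_k^\kappa)\big).
\]
Then $(c_k^\kappa,r_k^\kappa)$ is a frame, and
\begin{equation}\label{eq:child}
r_k^\kappa=o(r_k^\nu),\qquad\lambda_k^i+d_g(a_k^i,c_k^\kappa)\ge c\,r_k^\nu\quad\text{for }i\notin J^\kappa .
\end{equation}

The index sets of the children of $\kappa$ are disjoint subsets of $J^\kappa$. Suppose that one of them is all of $J^\kappa$. By the definition of $r_k^\kappa$, the rescaled points $a_k^i$, $i\in J^\kappa$, then converge to one point of norm $1$. This forces $\kappa$ to be a boundary frame and that point to be $e_n$, so the child is an interior frame. Descendants of interior frames are interior, so this happens at most once along a branch.

The tree is therefore finite, of depth at most $\ell+1$. If $\p\Sigma=\emptyset$, the exceptional case does not occur and the depth is at most $\ell$. The same holds if $\M=\R^d$, because then all $a_k^i$ lie on $\p\Sigma$ by Lemma~\ref{lem:bubble}.

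The last vertex whose index set contains $i$ is equivalent to $(a_k^i,\lambda_k^i)$, and we replace the latter frame by this vertex. Distinct non-root vertices are separated. So the bubbles are exactly the non-constant maps $\omega^\nu$ with $\nu\ne o$, and every leaf other than the root is a bubble.

For large $K$ and a child $\kappa$ of $\nu$, put
\[
I_k^\kappa=\big[\log(Kr_k^\kappa),\log(r_k^\nu/K)\big],\qquad G_k^\nu(K)=D(c_k^\nu,Kr_k^\nu)\setminus\bigcup_{\kappa\text{ child of }\nu}D(c_k^\kappa,r_k^\nu/K).
\]
For $\nu=o$, the ball $D(c_k^\nu,Kr_k^\nu)$ is to be read as $\Sigma$. The sets $G_k^\nu(K)$ and the annuli over the intervals $I_k^\kappa$ partition $\Sigma$, up to their boundaries.

\begin{claim}
For a fixed large $K$, each $(u_k\circ\psi_{c_k^\kappa},I_k^\kappa)$ is a neck. The limits $\lambda_*^\nu=\lim_k(r_k^\nu)^{-\alpha_k}$ are finite, and $\|du_k\|_{L^\infty}^{\alpha_k}\le C$.
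\end{claim}

\begin{proof}
By \eqref{eq:child}, $\rho_k\ge c|x|$ on the annulus, so $f_k\le C$. If $d_k(t_k)\to\infty$, the frame $(c_k^\kappa,e^{t_k})$ is separated from all the chosen frames and has $Z=\{0\}$. Its limit is constant, which proves (N1). Property (N3) holds for large $K$ because $J^\kappa\ne\emptyset$.

By (N3) and H\"older's inequality, $\E_k(t)\ge ce^{-\alpha_kt}$ on $I_k^\kappa$. Divide \eqref{eq:poh} by $\E_k(t)$ and use $f_k\le C$. This gives
\[
\alpha_k\le C\int_S|Du_k(t,\theta)|^n\,d\theta+Ce^t\qquad\text{on }I_k^\kappa .
\]
Integrating in $t$ and using the bound on $E_n(u_k)$, we get $\alpha_k|I_k^\kappa|\le C$. Summing along a branch shows that $\lambda_*^\nu<\infty$. Claim~\ref{cl:rough} now gives $\|du_k\|_{L^\infty}^{\alpha_k}\le C$. Hence $E_{p_k}(u_k)\le CE_n(u_k)$, and (N2) follows.
\end{proof}

\subsection{Step 3: The energy identity}
Choose $K_k\to\infty$ so slowly that Proposition~\ref{pr:neck} applies to every neck with $L_k=\log(K_k/K)$. By a diagonal argument we can also arrange that, on each $G_k^\nu=G_k^\nu(K_k)$, the difference between $u_k$ and the rescaled map $\omega^\nu$ tends to $0$ uniformly and in $n$-energy, and that
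\[
E_{p_k}(u_k;G_k^\nu)\longrightarrow\lambda_*^\nu E_n(\omega^\nu).
\]

Define
\[
W^\nu=\lim_{k\to\infty}(r_k^\nu)^{-\frac{\alpha_k}{n-1}}E_{p_k}\big(u_k;D(c_k^\nu,K_kr_k^\nu)\big),
\]
so that $W^o=\lim_kE_{p_k}(u_k)$. Let $\kappa$ be a child of $\nu$. We use Proposition~\ref{pr:neck}~i) at both ends of the neck between them. Since $K_k^{\alpha_k}\to1$, the constant $W$ of this neck is $W^\kappa$, and
\[
W^\kappa=\lim_{k\to\infty}(r_k^\nu)^{-\frac{\alpha_k}{n-1}}E_{p_k}\big(u_k;D(c_k^\kappa,r_k^\nu/K_k)\big).
\]
Adding the energy of $G_k^\nu$, we obtain
\[
W^\nu=(\lambda_*^\nu)^{\frac n{n-1}}E_n(\omega^\nu)+\sum_{\kappa\text{ child of }\nu}W^\kappa .
\]
Induction from the leaves proves \eqref{eq:main} and identifies $W^\kappa$ as stated in d). Together with Proposition~\ref{pr:neck}, this proves a), b) and d).

\subsection{Step 4: Strong and uniform convergence}
By Lemma~\ref{lem:bubble},
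\[
|d\omega_k^i|_g\le\frac{C\lambda_k^i}{(\lambda_k^i)^2+d_g(\cdot,a_k^i)^2}.
\]
Let $\nu$ be the vertex of $\omega_i$. The $n$-energy and the oscillation of $\omega_k^i$ tend to $0$ outside $D(c_k^\nu,K_kr_k^\nu)$, and also on each of the balls removed in the definition of $G_k^\nu$. The same holds for $u$ on the balls removed from $G_k^o$.

It follows that $w_k\to0$ uniformly on $G_k^o$, and that the $n$-energy and the oscillation of $w_k$ tend to $0$ on every $G_k^\nu$. On each of the remaining annuli, the $n$-energy and the oscillation of $w_k-u_k$ tend to $0$.

The quantities $\|du_k\|_{L^\infty}^{\alpha_k}$ and $\|dw_k\|_{L^\infty}^{\alpha_k}$ are bounded. For these maps, the $n$-energy on a set therefore tends to $0$ if and only if the $p_k$-energy does. Also $\|w_k\|_{L^{p_k}}\to0$, by dominated convergence. Thus $\|w_k\|_{W^{1,p_k}}\to0$ if and only if the total $p_k$-energy of $u_k$ on the annuli tends to $0$. By Step 3 this energy tends to
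\[
\sum_{i=1}^\ell\big((\lambda_*^i)^{\frac n{n-1}}-\lambda_*^i\big)E_n(\omega_i),
\]
which proves the first equivalence in c).

Likewise, $w_k\to0$ uniformly if and only if the oscillation of $u_k$ on each annulus tends to $0$. By Proposition~\ref{pr:neck}~iii), this happens if and only if the length of each curve $\gamma_k$ tends to $0$. By \eqref{eq:length}, this means that $\alpha_k^{1/n}\log(r_k^\nu/r_k^\kappa)\to0$ along every edge. Summing along the branches, which end at bubbles, gives the second equivalence. \qed

\section{The homogeneous case: proof of Theorem~\ref{th:hom}}\label{sec:hom}

For a homogeneous pair, Proposition~\ref{pr:decay} gives exponential decay along the necks at the small rate $\delta$. We first raise this rate to $1$. The tool is a Lipschitz estimate for perturbations of the $p$-Laplace system on a ball with a small hole. It rests on an iteration with summable errors, of the kind used in \cite[Section 2]{Martino}.

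\begin{lemma}\label{lem:lip}
Let $\rho,\vartheta\in(0,1)$ and $\Lambda\ge1$, with $\rho^{n-p}\le\Lambda$. Let $v\in\C^1(\overline{B_1}\setminus B_\rho)$ be a weak solution of $-\Div(|\nabla v|^{p-2}\nabla v+G)=\mathcal R$, where
\[
|v|\le\Lambda|x|^\vartheta,\qquad|\mathcal R|\le\Lambda|\nabla v|^p,\qquad|G|\le\Lambda\big(|x|^\vartheta+(\rho/|x|)^\vartheta\big)|\nabla v|^{p-1}.
\]
Put $P(R)=\|\nabla v\|_{L^p(B_R\setminus B_\rho)}$, and assume that $P(r)\le\Lambda(r/R)^\vartheta P(R)$ for $\rho\le r\le R\le1$. Then $P(R)\le C(\Lambda,\vartheta)\,R\,P(1)$ for $\rho\le R\le1$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cut-off function with $\chi=0$ near $\overline{B_\rho}$, $\chi=1$ outside $B_{2\rho}$ and $|\nabla\chi|\le C/\rho$. Let $\bar v$ be the mean of $v$ on $B_{2\rho}\setminus B_\rho$, and put $\tilde v=\bar v+\chi(v-\bar v)$. By Poincar\'e's inequality, $\|\nabla\tilde v\|_{L^p(B_{2\rho})}\le CP(2\rho)$.

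Fix a large constant $K=K(\Lambda,\vartheta)$. We may assume that $K\rho\le1/K$, since otherwise the conclusion is trivial. For $R\in[K\rho,1]$ we have $P(2\rho)\le P(R)/2$, so $\|\nabla\tilde v\|_{L^p(B_R)}$ is comparable to $P(R)$.

For such $R$, let $w$ be the unconstrained $p$-harmonic map on $B_R$ with boundary values $\tilde v$, and put $\phi=\tilde v-w$. Then $\|\nabla\phi\|_{L^p}\le CP(R)$ and $|\phi|\le CR^\vartheta$. Poincar\'e's inequality on the dyadic balls between $B_{2\rho}$ and $B_R$ gives
\[
\rho^{-1}\|\phi\|_{L^p(B_{2\rho})}\le C\log(R/\rho)\,P(R).
\]
By monotonicity, $c\|\nabla\phi\|_{L^p}^p\le\int_{B_R}|\nabla\tilde v|^{p-2}\nabla\tilde v\cdot\nabla\phi$. Subtracting the equation of $v$, tested with $\chi\phi$, we find
\[
c\|\nabla\phi\|_{L^p}^p\le C\log(R/\rho)P(2\rho)^{p-1}P(R)+\int_{B_R\setminus B_\rho}|G||\nabla\phi|+CR^\vartheta P(R)^p .
\]
Put $\mu(R)=\max(R,\rho/R)$, and split the integral at $|x|=\sqrt{\rho R}$. On the outer part, $|G|\le C\mu(R)^{\vartheta/2}|\nabla v|^{p-1}$. The inner part is at most $CP(\sqrt{\rho R})^{p-1}P(R)$. By the assumption on $P$, the whole right-hand side is thus at most $C\mu(R)^{\vartheta/2}P(R)^p$. Hence
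\[
\|\nabla(\tilde v-w)\|_{L^p(B_R)}\le C\mu(R)^b\|\nabla\tilde v\|_{L^p(B_R)},\qquad b=\frac\vartheta{2n+2}.
\]

Let $\Psi(r)=(\fint_{B_r}|\nabla\tilde v|^p)^{1/p}$ and $\Psi^*(r)=\sup_{[r,1]}\Psi$. Given $r\in[K\rho,1/K]$, choose $\tau=\mu(r)^{b/4}$ and $R=r/\tau$. Then $\tau\le1/2$ if $K$ is large, $R\le1$, and
\[
\mu(R)^b/\tau\le\mu(r)^b/\tau^2\le\tau .
\]
Apply \eqref{eq:approx} on $B_R$, with the same matrix $\xi$, at the radius $r$ and at any radius $r'\in[r/2,r]$. It gives $\Psi(r')\le\Psi(r)+C\tau^{\beta_0}\Psi(R)$, and so
\[
\Psi^*(r/2)\le\big(1+C\mu(r)^{b\beta_0/4}\big)\Psi^*(r).
\]
The product of these factors over the radii $r=2^{-j}/K\ge K\rho$ is bounded independently of $\rho$. Therefore $\Psi^*(K\rho)\le C\Psi^*(1/K)\le CP(1)$. Since $R^{n/p}\le CR$, this proves the lemma for $R\ge K\rho$. For smaller $R$, use $P(R)\le P(K\rho)$.
\end{proof}

\begin{proposition}\label{pr:sharp}
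Let $(\M,\N)$ be homogeneous and let $(u_k,I_k)$ be a neck. There are $L',C>0$ such that
\[
f_k(t)\le C\big(m_k^-e^{T_k^--t}+m_k^+e^{t-T_k^+}\big)\qquad\text{on }I_k,
\]
where $m_k^\pm$ is the maximum of $f_k$ over the points of $I_k$ within distance $L'$ of $T_k^\pm$.
\end{proposition}

\begin{proof}
By Proposition~\ref{pr:decay}, $f_k\le Ce^{-\delta d_k}$. Removing a fixed length from both ends of $I_k$, we may thus assume that $f_k$ and the oscillation of $u_k$ on the whole neck are as small as we wish. We now drop the index $k$. Identity \eqref{eq:poh}, at the midpoint of $I$, gives $\alpha\le Ce^{-\delta|I|/2}$. Hence
\begin{equation}\label{eq:alphaI}
\alpha|I|\le Ce^{-\delta|I|/4}.
\end{equation}

Let $t_0$ minimize $F$ on $I$, and let $t$ lie between $t_0$ and $t'\in I$. By \eqref{eq:decay},
\[
F(t)\le Ce^{-\delta|t-t_0|}F(t_0)+Ce^{-\delta|t'-t|}F(t').
\]
This always gives $F(t)\le2CF(t')$. Once $|t-t_0|$ exceeds a fixed constant, the first term on the right can be absorbed on the left. These two facts together give
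\begin{equation}\label{eq:valley}
F(t)\le Ce^{-\delta|t'-t|}F(t')\qquad\text{for }t\text{ between }t_0\text{ and }t'.
\end{equation}

We treat the two sides of $t_0$ together. Use the variable $x=e^{t-T^+}\theta$ on $[t_0,T^+]$, and the variable $x=e^{T^--t}\theta$ on $[T^-,t_0]$. In both cases $\rho\le|x|\le1$, where $\rho$ corresponds to $t_0$. We write $F[R]$ for the value of $F$ at $|x|=R$.

Let $v$ be the expression of $u$ in a chart of $\M$ centred at $u(t_0,e_1)$, reflected in the boundary case as in Proposition~\ref{pr:reg}. We check the hypotheses of Lemma~\ref{lem:lip} with $\vartheta=\delta/4$. By (N2), $\rho^{-\alpha}\le C$, and by \eqref{eq:valley}, $|v|\le C|x|^\delta$.

In cylindrical coordinates, \eqref{eq:chart} is the $p$-Laplace system with weight $e^{-\alpha t}$, up to a relative error $O(e^t+|v|)$ in the coefficients and a right-hand side $O(|Dv|^p)$. The Euclidean $p$-Laplacian in $x$ corresponds to the weight $|x|^{-\alpha}$. The quotient of the two weights is constant up to a factor $1+O(\alpha|I|)$, and $\alpha|I|\le C|x|^{\delta/4}$ by \eqref{eq:alphaI}. Moreover, $e^t\le|x|$ on $[t_0,T^+]$ and $e^t\le\rho/|x|$ on $[T^-,t_0]$. This gives the bounds on $G$ and $\mathcal R$.

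Finally, \eqref{eq:valley} and Lemma~\ref{lem:eps}~ii) give, respectively,
\[
P(R)\le CF[R]\quad(\rho\le R\le1),\qquad F[R]\le CP(e^{L+1}R)\quad(e^{L+1}\rho\le R\le e^{-L-1}).
\]
For $\rho\le r\le e^{-2L-2}R$ we deduce
\[
P(r)\le CF[r]\le C(r/R)^\delta F[e^{-L-1}R]\le C(r/R)^\delta P(R).
\]
For the other $r\le R$, the resulting bound is trivial.

Lemma~\ref{lem:lip} now yields $F[R]\le CRF[1]$ for $e^{L+1}\rho\le R\le e^{-L-1}$. By \eqref{eq:valley}, this extends to all $R\in[\rho,1]$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hom}]
Consider the neck between a vertex $\nu$ and its child $\kappa$. By Proposition~\ref{pr:sharp}, $f_k\le Ce^{-d_k}$. At the midpoint $t$ of $I_k^\kappa$ we therefore have
\[
f_k(t)^{p_k}\le C(r_k^\kappa/r_k^\nu)^{n/2},\qquad\int_{D_{e^t}}|x||\nabla u_k|^{p_k}\le Cr_k^\kappa .
\]
So \eqref{eq:poh} gives $\alpha_k\le Cr_k^\kappa/r_k^\nu$. Multiply these inequalities along a branch. The bounds on the depth of the tree give \eqref{eq:rate} and its variant with exponent $\ell$. In particular $\alpha_k^{1/n}\log\lambda_k^i\to0$, and the last assertions of the theorem follow from Theorem~\ref{th:main}.

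It remains to prove \eqref{eq:pointwise}. Put
\[
m_k^\nu=r_k^\nu\sup_{G_k^\nu(Ke^{L'})}|du_k|_g,\qquad\Gamma_k^o=1,\qquad\Gamma_k^\nu(x)=\frac{r_k^\nu}{(r_k^\nu)^2+d_g(x,c_k^\nu)^2}\quad(\nu\ne o).
\]
The numbers $m_k^\nu$ are bounded, and Proposition~\ref{pr:sharp} gives
\begin{equation}\label{eq:allvertices}
|du_k|_g\le C\sum_\nu m_k^\nu\Gamma_k^\nu\qquad\text{on }\Sigma .
\end{equation}
We must eliminate the \emph{ghosts}, that is, the vertices $\nu\ne o$ for which $\omega^\nu$ is constant. We do so by magnifying the target, as is done on surfaces in \cite{Yin2}.

For adjacent vertices $\kappa$ and $\nu$, let $q_k^{\kappa\nu}\to0$ be the smaller of the two scales divided by the larger. The distance between the centres is at most $C$ times the larger scale. It follows that $q_k^{\kappa\nu}\Gamma_k^\nu\le C\Gamma_k^\kappa$ on $\Sigma$, whichever of the two is the parent.

\begin{claim}
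If $\nu$ is a ghost, then $m_k^\nu\le C\max_\kappa q_k^{\kappa\nu}m_k^\kappa$, where $\kappa$ runs over the vertices adjacent to $\nu$.
\end{claim}

Indeed, suppose that along a subsequence $m_k^\nu>0$ and $q_k^{\kappa\nu}m_k^\kappa=o(m_k^\nu)$ for all adjacent $\kappa$. Since $\nu$ is a ghost, $m_k^\nu\to0$. Rescale $u_k$ by the frame $\nu$ and divide its gradient by $m_k^\nu$. By Proposition~\ref{pr:sharp}, the result is at most $C(1+|x|^2)^{-1}+o(1)$, locally uniformly on $H\setminus Z^\nu$.

Lemma~\ref{lem:compact}~ii) then produces an unconstrained $n$-harmonic map $v$ on $\R^n$ minus a finite set, with $|\nabla v|\le C(1+|x|^2)^{-1}$. It is non-constant, by the definition of $m_k^\nu$. Being Lipschitz, it solves the equation on all of $\R^n$. This contradicts Lemma~\ref{lem:bubble} and proves the claim.

Thus every ghost $\nu$ with $m_k^\nu>0$ has a neighbour $\kappa$ with $m_k^\kappa>m_k^\nu$ and $m_k^\nu\Gamma_k^\nu\le Cm_k^\kappa\Gamma_k^\kappa$. We repeat this step as long as we are at a ghost. Since $m_k$ increases, no vertex is visited twice, and we end at the root or at a bubble. So the ghosts can be dropped from \eqref{eq:allvertices}, which proves \eqref{eq:pointwise}.
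\end{proof}

\section{A counterexample: proof of Theorem~\ref{th:example}}\label{sec:example}

As in \cite{LW15}, we join two bubbles by a neck that winds many times around a circle. There the winding is prescribed by the homotopy class. Here it is preserved by an energy barrier inside a single class.

\subsection{Step 1: The target}
Fix $\varkappa\in(0,1]$ and let $\varrho(\varphi)=1+\varkappa(1-\cos\varphi)$. Let $\N$ be the image of the embedding
\[
\iota\colon\s^{n-1}\times(\R/2\pi\mathbb Z)\to\R^n\times\mathbb C\times\R^{d'},\qquad\iota(z,\varphi)=\big(\varrho(\varphi)z,\ e^{i\varphi},\ \xi(z,\varphi)\big).
\]
For i) we omit $\xi$, and $\varkappa$ is as small as we like.

For ii), let $g_0$ be the metric induced by the first two components, and let $g_1$ be a multiple of the product metric such that $g_1-g_0$ is positive definite. By Nash's theorem \cite{Nash}, a closed Riemannian manifold has a smooth isometric embedding into an arbitrarily small ball of some $\R^{d'}$. We take for $\xi$ such an embedding of $g_1-g_0$ with $|\xi|\le s$, where $s$ is chosen in Step~3. Then $\iota$ induces the metric $g_1$, and the Lipschitz constant of $\xi$ does not depend on $s$.

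\subsection{Step 2: An invariant of maps of low energy}
Let $p>n$. For $u\in\I_p$ write $u=(u',u'',u''')$, and let $\iota(z,\varphi)$ be its boundary values. Put $e_0=n^{n/2}|\B^n|$ and
\[
\mathcal S_p=\{u\in\I_p:\ \deg z=2,\ E_n(u)\le2e_0+\e\}.
\]
In this step $\e$ is small, and all constants depend only on $n$ and $\varkappa$.

Let $u\in\mathcal S_p$ and $U=u'/\max(1,|u'|)$. Then $U=z$ on $\p\B^n$, so $\int\det dU=2|\B^n|$. Also $\det dU=\mathbf 1_{\{|u'|<1\}}\det du'$ almost everywhere. By the inequality $n^{n/2}|\det A|\le|A|^n$,
\[
2e_0\le n^{n/2}\int|\det dU|\le n^{n/2}\int|\det du'|\le E_n(u')\le2e_0+\e-E_n(u'').
\]
Consequently
\begin{equation}\label{eq:pinch}
E_n(u'')\le\e,\qquad\int\big(|\det dU|-\det dU\big)\le\e,\qquad\int\big(\det du'-\det dU\big)\le\e .
\end{equation}

Define
\[
V(x)=\fint_{\B^n}u''\Big(x+\frac{1-|x|}2\,y\Big)\,dy .
\]
This map is continuous on $\overline{\B^n}$ and equals $e^{i\varphi}$ on the boundary. For each $y$, the argument of $u''$ is a uniformly bi-Lipschitz function of $x$. So $\|dV\|_{L^q}\le C\|du''\|_{L^q}$ for $n\le q\le\infty$. The Poincar\'e and trace inequalities on $\B^n\cap B(x,2(1-|x|))$ give $\big||V(x)|-1\big|\le C\e^{1/n}$.

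Hence $V=|V|e^{i\Theta}$ for a continuous function $\Theta\in W^{1,p}$, unique up to adding an element of $2\pi\mathbb Z$. It satisfies
\begin{equation}\label{eq:Theta}
\|d\Theta\|_{L^n}\le C\e^{1/n},\qquad\|d\Theta\|_{L^\infty}\le C\|du\|_{L^\infty}.
\end{equation}
In particular $\varphi$ is null-homotopic, so all maps in $\mathcal S_p$ lie in one homotopy class.

For $j\in\mathbb Z$, let $\chi_j\colon\R\to[0,1]$ be $1$-Lipschitz, equal to $1$ within distance $\pi/2$ of $2\pi j$, and equal to $0$ beyond distance $\pi$. Set
\[
Q_j=\frac1{|\B^n|}\int_{\B^n}\chi_j(\Theta)\det dU .
\]

\begin{claim}\label{cl:integer}
We have $\dist(Q_j,\mathbb Z)\le C\e^{1/n}$.
\end{claim}

\begin{proof}
For almost every $y\in\B^n$ put
\[
h(y)=\sum_{u'(x)=y}\chi_j(\Theta(x))\operatorname{sign}\det du'(x).
\]
The area formula holds for $u'$ because $p>n$. It shows that $Q_j$ is the mean of $h$. For $Y\in\C_c^\infty(\B^n;\R^n)$, the map $Y(u')$ vanishes near $\p\B^n$. The area formula and integration by parts then give
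\[
\Big|\int h\Div Y\Big|=\Big|\int d\big(\chi_j(\Theta)\big)\wedge(u')^*(Y\lrcorner\,dy)\Big|\le C\e^{1/n}\|Y\|_{L^\infty}.
\]
By Poincar\'e's inequality in $BV$, $\|h-Q_j\|_{L^1}\le C\e^{1/n}$.

Next, $u'$ and $\varrho(\Theta)U$ have the same boundary values, so their Jacobians have the same integral. By \eqref{eq:Theta},
\[
\int\det du'=\int\varrho(\Theta)^n\det dU+O(\e^{1/n}).
\]
Together with \eqref{eq:pinch}, this yields
\[
\varkappa\int_{\{\cos\Theta\le0\}}|\det dU|\le\int\big(\varrho(\Theta)^n-1\big)|\det dU|\le C\e^{1/n}.
\]
Where $\cos\Theta>0$, we have $\chi_j(\Theta)\in\{0,1\}$. By the area formula, $h$ is thus an integer outside a set of measure at most $C\e^{1/n}$. The claim follows.
\end{proof}

We fix $\e$ so that the distance in Claim~\ref{cl:integer} is at most $1/4$. For an integer $m\ge1$, let $\mathcal S_{p,m}$ be the set of maps $u\in\mathcal S_p$ for which some choice of $\Theta$ gives $Q_0\ge1/2$ and $Q_m\ge1/2$. This choice satisfies
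\begin{equation}\label{eq:osc}
\Theta(\B^n)\cap[-\pi,\pi]\ne\emptyset,\qquad\osc\Theta\ge2\pi(m-1).
\end{equation}

Along a weakly convergent sequence in $W^{1,p}$, the maps $u$ and $V$ converge uniformly, and $\det dU$ converges weakly in $L^{p/n}$. For a sequence in $\mathcal S_{p,m}$, the first condition in \eqref{eq:osc} makes a subsequence of the functions $\Theta$ converge uniformly. So $\mathcal S_{p,m}$ is sequentially weakly closed. It is also open in $\mathcal S_p$ for the $W^{1,p}$ topology, because Claim~\ref{cl:integer} improves the defining inequalities to $Q_0,Q_m\ge3/4$.

\subsection{Step 3: A competitor}
The map
\[
x\mapsto\Big(x,\ 1,\ \big(1-\tfrac{1-|x|}s\big)^+\xi\big(\tfrac x{|x|},0\big)\Big)
\]
has boundary values $\iota(x,0)$. Its Lipschitz constant does not depend on $s$, so its $n$-energy is at most $e_0+Cs$. Fix $s$ small. Precompose this map with a Lipschitz map of the pair $(\overline{\B^n},\p\B^n)$ that collapses the $r$-neighbourhoods of $\pm e_n$ to $\pm e_n$ and is the identity outside their $2r$-neighbourhoods. This can be done at an energy cost $O(r^n)$. We obtain a Lipschitz map $v$, equal to $\iota(\pm e_n,0)$ near $\pm e_n$, with $E_n(v)\le e_0+\e/8$.

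Identify $\overline{\B^n}\setminus\{\pm e_n\}$ conformally with $\R\times S$, where $S$ is the closed hemisphere and
\[
t=\log\frac{|x+e_n|}{|x-e_n|}.
\]
The conformal factor is comparable to $e^{-|t|}$, and $t$ oscillates by less than $3$ on each ball $B(x,(1-|x|)/2)$. Choose $T$ such that $v$ is constant on $\{t\ge T-3\}$ and on $\{t\le3-T\}$. For small $\eta>0$, put
\[
L_k=\eta/\alpha_k,\qquad m_k=\big\lfloor\eta\,\alpha_k^{-(n-1)/n}\big\rfloor .
\]
We define a map $\bar u_k$ in three pieces:
\begin{itemize}
\item for $t\le T$, it equals $v(t,\theta)$;
\item for $T\le t\le T+L_k$, it depends only on $t$, and runs at constant speed along the image under $\iota$ of a path of length at most $Cm_k$ from $(e_n,0)$ to $(-e_n,2\pi m_k)$ in $\s^{n-1}\times\R$;
\item for $t\ge T+L_k$, it equals $v(t-2T-L_k,\theta)$.
\end{itemize}
The middle piece has $n$-energy at most $Cm_k^nL_k^{1-n}\le C\eta$. Also $|d\bar u_k|\le Ce^{L_k}$ on $\B^n$. So, for $\eta$ fixed small and $k$ large,
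\begin{equation}\label{eq:test}
E_{p_k}(\bar u_k)\le C^{\alpha_k}e^\eta\big(2e_0+\e/4+C\eta\big)\le2e_0+\e/2 .
\end{equation}
By H\"older's inequality, for large $k$ every map with $E_{p_k}\le2e_0+\e/2$ satisfies $E_n<2e_0+\e$.

For $\bar u_k$, the Jacobian $\det dU$ is supported in $\{t\le T-3\}\cup\{t\ge T+L_k+3\}$, and it has integral $|\B^n|$ on each of these two sets. On them $V=1$, and the boundary values show that we may take $\Theta=0$ on the first and $\Theta=2\pi m_k$ on the second. Thus the degree is $2$ and $Q_0=Q_{m_k}=1$, so $\bar u_k\in\mathcal S_{p_k,m_k}$.

\subsection{Step 4: Conclusion}
By the direct method, $E_{p_k}$ has a minimizer $u_k$ in $\mathcal S_{p_k,m_k}$. By \eqref{eq:test}, $E_n(u_k)<2e_0+\e$. Since $\mathcal S_{p_k,m_k}$ is open in $\mathcal S_{p_k}$, the map $u_k$ is a local minimizer in $\I_{p_k}$. The variations $\exp_{u_k}(\tau\Phi)$, for the auxiliary metric in the proof of Lemma~\ref{lem:poh}, show that $u_k$ is $p_k$-harmonic. So Theorem~\ref{th:main} applies.

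Let $\Theta_k$ be the function associated with $u_k$, and put $\Lambda_k=2+\|du_k\|_{L^\infty}$. We use the potential estimate
\[
\Big|\Theta_k(x)-\fint_{\B^n}\Theta_k\Big|\le C\int_{\B^n}\frac{|d\Theta_k(y)|}{|x-y|^{n-1}}\,dy
\]
and split the integral at $|x-y|=1/\Lambda_k$. By \eqref{eq:Theta} and H\"older's inequality we obtain the bound of Brezis--Wainger type \cite{BW}
\[
\osc\Theta_k\le C(\log\Lambda_k)^{(n-1)/n}.
\]
With \eqref{eq:osc} and the choice of $m_k$, it gives $\liminf_k\alpha_k\log\Lambda_k>0$. By Claim~\ref{cl:rough}, there is at least one bubble, and $\Lambda_k\le C/\min_i\lambda_k^i$. Hence $\lambda_*^i>1$ for some $i$. Finally, \eqref{eq:main} yields
\[
\lim_{k\to\infty}E_{p_k}(u_k)>E_n(u)+\sum_{i=1}^\ell\lambda_*^iE_n(\omega_i)>E_n(u)+\sum_{i=1}^\ell E_n(\omega_i).
\]
This proves Theorem~\ref{th:example}. \qed

\end{document}
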